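# When Equilibrium Exponents Describe a Driven Critical System

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical system under a weak driving of arbitrary form is expected to obey finite-time scaling with its equilibrium exponents, apart from exceptions that have so far been recognizable only after the fact. We give a test that can be applied beforehand. For any finite-range attractive spin dynamics in $d$ dimensions, including the kinetic Ising model, we prove a bound on how fast a driving can erase the initial state at a critical point when the control parameter also carries noise. The bound involves only $d$ and the low-frequency power of the noise. It forces the time scale of a ramp $Rt^n$ to grow at least as $R^{-2/(2n+1)}$, and it excludes scaling with equilibrium exponents whenever the correlation time diverges with an exponent below two. In the large-$N$ limit we prove the converse. Finite-time scaling holds there for arbitrary simultaneous drivings of temperature and field, and it survives weak temperature noise when $\nu z>2$. We also solve the fast sinusoidal driving in this limit and find a relaxation time that diverges with the exponent $2\nu z$.

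## I. Introduction

Critical slowing down makes a continuous phase transition one of the simplest places to look for universal behavior far from equilibrium. However slowly a relevant field is varied, there is a stage in which the system cannot follow it. One would like to know how much of this stage is fixed by the equilibrium critical point.

Two lines of work bear on the question. The first comprises the Kibble-Zurek mechanism [1] and finite-time scaling (FTS) [2]. Scaling functions for power-law temperature ramps were computed in Gaussian and large-$N$ models [3]. Feng, Yin, and Zhong then extended FTS to a weak driving of arbitrary form [4]. Their renormalization-group (RG) theory assigns to each parameter of the driving a time scale built from equilibrium exponents, and lets the shortest scale control the evolution. It assumes that the driving generates no new divergence. Exceptions, called resonances, could be detected only from a failure of the theory. More recently, FTS has been extended to arbitrary rates [5]. Simulations with a periodic field have also revealed a long relaxation time whose exponent appeared unrelated to the equilibrium ones [6].

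The second line concerns control parameters that are random in time. Let the equilibrium correlation time diverge with the exponent $\nu_t$, which is $\nu z$ for the temperature and $\nu z/\beta\delta$ for the field. A heuristic argument of the Harris type indicates that such randomness is relevant for $\nu_t<2$ [7–9]. Rigorous counterparts exist for equilibrium systems with frozen disorder [10,11]. We know of none for the relaxation of a short-range magnet under a random driving.

The two lines meet because every real driving carries some noise, and a sample of that noise is itself a weak driving of arbitrary form. Which drivings, then, does the theory of Ref. [4] cover?

In this paper we obtain three results, none of which uses a scaling hypothesis.

1. For all finite-range attractive dynamics we prove the bound (14), which holds for a driving of arbitrary smooth shape and any amplitude. It gives $\nu_t\ge2$ at a noisy critical point, with an explicit amplitude, and a lower bound on the driving time scale. It also shows that temperature noise with a divergent low-frequency spectrum removes the Ising transition.
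2. In the large-$N$ limit we prove FTS for arbitrary drivings of temperature and field, Eqs. (23) and (24). The result is stable under weak temperature noise for $\nu z>2$ and false with noise for $\nu z<2$.
3. In the same limit we determine the relaxation time under a fast sinusoidal field, Eq. (33). It suggests an explanation of the exponent measured in Ref. [6].

The bound is derived in Sec. II and applied to specific drivings in Sec. III. Section IV treats the large-$N$ limit, Sec. V discusses measurements, and Sec. VI concludes.

## II. Bound on the loss of memory

We first define the memory of a driven system and show that it can recover only as a power of time. We then turn this fact into a bound for an arbitrary driving. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

### A. Model and memory

Place spins $s_i=\pm1$ on $\mathbb Z^d$, and let $x(t)$ be a spatially uniform control parameter. Each site has a Poisson clock of rate one. When it rings at time $t$, a uniform random number in $[0,1]$ is drawn. The spin is set to $+1$ if the number is below $p(s,x(t))$, and to $-1$ otherwise.

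The function $p$ is the same at every site and depends only on the spins in a cube of radius $b$ around that site. It is continuous in $x$. It is also nondecreasing in each spin, that is, the dynamics is attractive.

This class contains the heat-bath dynamics of the Ising ferromagnet with any continuous $T(x)$ and $H(x)$. It also contains the continuous-time Metropolis dynamics, after time is rescaled by two. A choice such as $T=T_c+\epsilon_0\tanh(x/\epsilon_0)$ keeps the physical driving uniformly small.

Fix $x(t)$, and start two copies at time $t_1$ from the all-plus and all-minus states, with the same clocks and random numbers. Every other initial state stays between them. The probability that they differ at the origin at time $t_2$ is the memory

$$m(t_1,t_2)=\tfrac12\,[M^+(t_2)-M^-(t_2)].\tag{1}$$

For the Ising model at $H=0$, this is the magnetization left from an ordered start.

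Given the clocks and random numbers, $s_0(t_2)$ is a function of the spins at time $t_1$. Let $A$ be the set of sites on which this function actually depends, called the update support [12]. Let $W(t_1,t_2)$ be the mean size of $A$.

The support for $[t_1,t_3]$ lies in the union of the $[t_1,t_2]$ supports of the sites in the $[t_2,t_3]$ support. The two intervals are independent, and the model is translation invariant. Hence

$$W(t_1,t_3)\le W(t_1,t_2)\,W(t_2,t_3).\tag{2}$$

With $t=t_2-t_1$, we also have

$$e^{-t}\le m\le W\le C_0(1+t)^d\,m,\tag{3}$$

where $C_0\ge1$ depends only on $b$ and $d$.

The first inequality holds because the clock at the origin may fail to ring. The second holds because, by monotonicity, $A$ is nonempty exactly when the two copies differ.

For the third, follow chains of rings backward from the origin, each ring lying in the cube of the preceding one. With $B=(2b+1)^d$, a chain of $n$ rings exists with probability at most $(Bt)^n/n!$. This is at most $e^{-2n}$ for $n\ge n_0=\lceil e^3Bt\rceil$. If the longest chain has $n$ rings, then $|A|\le(2bn+1)^d$. Thus

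$$W\le(2bn_0+1)^d\,m+\sum_{n>n_0}(2bn+1)^de^{-2n}.$$

The sum is at most $Ce^{-t}\le Cm$, which proves Eq. (3). Submultiplicativity up to a power of time goes back to Holley [13]. What matters here is that Eqs. (2) and (3) hold for every function $x(t)$.

### B. Theory

Now let $x(t)$ be a stationary random process with law $P$, and let $\mathbb E$ denote the average over it. We use only two properties of $w=\ln W$:

$$\begin{aligned}w(t_1,t_3)&\le w(t_1,t_2)+w(t_2,t_3),\\ w(t_1,t_2)&\le\kappa\ln(1+t_2-t_1)+a(t_1)+a(t_2).\end{aligned}\tag{4}$$

Here $a\ge0$ is stationary with a finite mean. For spin systems, $\kappa=d$ and $a=\frac12\ln C_0$. A random $a$ will be needed in Sec. IV.

Subadditivity defines the relaxation rate

$$\Lambda=-\lim_{t\to\infty}\frac{\mathbb Ew(0,t)}{t}=\sup_{t>0}\frac{-\mathbb Ew(0,t)}{t}\ge0 .\tag{5}$$

By Eq. (3), this is also the decay rate of $m$. If $P$ is ergodic, Kingman's theorem gives the same rate for almost every individual driving.

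We call $P$ *gapless* if $\Lambda=0$. An ordered phase is gapless. So is any point at which $1/\Lambda$ diverges as the mean of $x$ is varied, because $\Lambda$ is a supremum of continuous functions of that mean.

We next adapt the rare-stretch argument that Giacomin and Toninelli devised for polymers [11]. Fix a duration $\ell$ and a number $y$, and put

$$X=-w(0,\ell)-a(0)-a(\ell),\qquad q=P(X\ge y).\tag{6}$$

Divide $[0,n\ell]$ into $n$ blocks, and call a block good if its own value of $X$ is at least $y$. If $N$ blocks are good, the others form at most $N+1$ runs of total length at most $n\ell$.

Apply the second line of Eq. (4) to each run. The term $a$ at an end of a run is canceled by the adjacent good block, except at $0$ and $n\ell$. Subadditivity and the concavity of the logarithm then give

$$w(0,n\ell)\le-yN+\kappa(N+1)\ln\Big(1+\frac{n\ell}{N+1}\Big)+a(0)+a(n\ell).\tag{7}$$

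The right side is concave in $N$, and $\mathbb EN=nq$. We average, use Jensen's inequality, divide by $n$, and let $n\to\infty$. For $q>0$ this yields

$$\ell\Lambda\ge q\,[\,y-\kappa\ln(1+\ell/q)\,].\tag{8}$$

No independence between blocks has been assumed.

If $P$ is gapless, the bracket cannot be positive. Since $1+\ell/q\le(1+\ell)/q$, we obtain

$$P(X\ge y)\le(1+\ell)\,e^{-y/\kappa}.\tag{9}$$

Episodes that erase much memory must therefore be rare. Otherwise the system could not recover between them.

Equation (9) says that $X/\kappa-\ln(1+\ell)$ is stochastically smaller than an exponential variable of mean one. Hence $\mathbb Ee^{\theta X/\kappa}\le(1+\ell)^\theta/(1-\theta)$ for $0<\theta<1$.

Let $Q$ be any other law for the driving, stationary or not. Let $I$ be its relative entropy with respect to $P$ on the time interval on which $X$ depends. We apply the entropy inequality $\mathbb E_QF\le I+\ln\mathbb E_Pe^F$ with $F=\theta X/\kappa$ and $\theta=(1+I)/(2+I)$. The result is

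$$\mathbb E_QX\le\kappa\,[\,I+2\ln(2+I)+\ln(1+\ell)+1\,].\tag{10}$$

For spin systems, Eq. (3) converts this into

$$\mathbb E_Q[-\ln m(0,\ell)]\le d\,[\,I+2\ln(2+I)+2\ln(1+\ell)\,]+C,\tag{11}$$

with $C$ depending only on $b$ and $d$. Up to logarithms, a driving can erase at most $d$ times the information that distinguishes it from a gapless background.

### C. Driving of arbitrary shape

Consider

$$x(t)=\bar x+\xi(t)+f(t),\qquad f(t)=f_0\,h(t/\ell),\tag{12}$$

where $f$ is the intended driving. The noise $\xi$ is a centered stationary Gaussian process with covariance $\int S(\omega)e^{i\omega t}d\omega/2\pi$.

We assume that $S(\omega)\to D>0$ as $\omega\to0$, and that $S(\omega)\ge c(1+|\omega|)^{-2k}$ for some integer $k$. The noise may thus be as weak, and as many times differentiable, as one wishes. The shape $h$ is any nonzero function on $[0,1]$ with $k$ continuous derivatives.

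Extend $h$ to a compactly supported $C^k$ function whose $L^2$ norm is only slightly larger. The Cameron-Martin formula for the relative entropy of a shifted Gaussian process gives

$$I\le\frac{f_0^2\ell}{2}\int\frac{d\omega}{2\pi}\frac{|\tilde h(\omega)|^2}{S(\omega/\ell)}\le\frac{1+\epsilon}{2D}\int_0^\ell f^2dt .\tag{13}$$

The last step follows by dominated convergence. It holds for any $\epsilon>0$ once $\ell$ exceeds a value $\ell_0$ that does not depend on $f_0$.

We insert Eq. (13) into Eq. (11) and absorb $\ln(2+I)$ into $\epsilon$ and $C$. **If $\bar x=x_c$ is a gapless point of the noisy system, then for every $\epsilon>0$, every amplitude $f_0$, and all $\ell\ge\ell_0$,**

$$\boxed{\ \mathbb E[-\ln m(0,\ell)]\le\frac{d+\epsilon}{2D}\int_0^\ell f(t)^2dt+2d\ln\ell+C\ }\tag{14}$$

The constants $C$ and $\ell_0$ do not depend on $f_0$. Since $-\ln m\ge0$, Markov's inequality gives a corresponding bound for most individual realizations of the noise.

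Equation (13) has a further consequence that needs no gapless point. It follows the idea of Chayes *et al.* [10]. FTS with equilibrium exponents concerns amplitudes $f_0\propto\ell^{-1/\nu_t}$, for which $I\le C\ell^{1-2/\nu_t}$. For $\nu_t<2$ this tends to zero.

By Pinsker's inequality, every observable in the window $[0,\ell]$ then has asymptotically the same distribution with and without $f$, for a given initial state and any $\bar x$. No scaling form with these exponents can depend on the driving. Equation (14) goes further, since it also controls the regime $I\gg1$, in which the driving is visible.

## III. Specific forms of driving

We now apply the bound to several drivings and backgrounds.

### A. Constant offset

Take $f=\bar x-x_c$, divide Eq. (14) by $\ell$, and let $\ell\to\infty$ and then $\epsilon\to0$. If $x_c$ is gapless, then for all $\bar x$,

$$\Lambda(\bar x)\le\frac{d\,(\bar x-x_c)^2}{2D}.\tag{15}$$

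The correlation time at a noisy critical point thus diverges with an exponent of at least two. This proves the inequality suggested in Refs. [7–9], and adds an amplitude that is independent of the interactions.

For $\nu_t<2$ there are only two possibilities. Either the noise removes the critical point, or it changes the exponent.

### B. Monomial and polynomial driving

Let $f=R|t|^n$ for $-\ell\le t\le0$, with $n$ a positive integer, so that the driving ends at $x_c$. The time scale of Ref. [4] is

$$t_R\sim R^{-1/(n+1/\nu_t)}.\tag{16}$$

In that theory, the memory of a start at time $-\ell$ is a power of $\ell$ for $\ell\ll t_R$, and it is lost rapidly in the adiabatic regime $\ell\gg t_R$.

With noise, the first term of Eq. (14) stays bounded for all $\ell$ up to

$$t_N=(D/R^2)^{1/(2n+1)}.\tag{17}$$

The typical memory $\exp(\mathbb E\ln m)$ therefore remains at least $c\,\ell^{-2d}$ for $\ell_0\le\ell\le t_N$. For $\nu_t<2$, the ratio $t_N/t_R$ diverges as a power of $1/R$. Hence Eq. (16) does not mark the end of the adiabatic regime.

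For a linear ramp, the exponent of $1/R$ must be at least $2/3$. The table compares this with the Ising values obtained from the accepted equilibrium exponents [14].

| Dimension | Driving | $\nu_t$ | Exponent in Eq. (16), $n=1$ | Excluded by noise |
|---|---|---|---|---|
| 2 | temperature | 2.17 | 0.68 | no |
| 2 | field | 1.16 | 0.54 | yes |
| 3 | temperature | 1.28 | 0.56 | yes |
| 3 | field | 0.82 | 0.45 | yes |
| $>4$ | temperature | 1 | 1/2 | yes |
| $>4$ | field | 2/3 | 2/5 | yes |

In each row the noise is in the parameter that is driven.

For a polynomial, the integral in Eq. (13) is a quadratic form in $f$. It is at most the number of terms times the sum of their separate contributions. The memory then persists up to the smallest of the times (17).

### C. Slowly fluctuating backgrounds

Suppose that $S(\omega)\to\infty$ as $\omega\to0$, as it does for a covariance decaying like $|t|^{-\alpha}$ with $\alpha<1$. Then Eq. (15) holds with $D$ arbitrarily large. If one value of $\bar x$ is gapless, all values are.

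Consider the heat-bath Ising model with $T=T_c+\epsilon_0\tanh(x/\epsilon_0)$ and $H=0$. At any constant $T>T_c$, the magnetization from an ordered start decays exponentially [12,15]. Hence $w(0,t)<0$ at $T_c+\epsilon_0$ for some $t$. By continuity, $\mathbb Ew(0,t)<0$ for large $\bar x$, and so $\Lambda(\bar x)>0$ there.

It follows that $\Lambda(\bar x)>0$ for **every** $\bar x$. The ordered phase and the critical point both disappear, for any $\epsilon_0$ and in any dimension. A perturbative criterion [9] shows only that such noise is relevant. A similar disappearance is known for polymers with correlated frozen disorder [16].

As a non-Gaussian example, let $T(t)$ be a two-state Markov process that leaves its hot value at rate $\gamma$. Take for $Q$ the driving that stays hot, so that $I=\gamma\ell+O(1)$. If the background were gapless, Eq. (11) would give $\Lambda_{\rm hot}\le d\gamma$.

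So when the hot periods last on average more than $d$ equilibrium relaxation times, the system relaxes exponentially. This is true however rare those periods are and however cold the others are.

## IV. Large-$N$ limit

The results so far restrict FTS. We now prove FTS in an interacting model, and show that the threshold $\nu_t=2$ is sharp there.

### A. Model and exact solution

At $N=\infty$, the relaxational dynamics of the $O(N)$ model reduces to [3]

$$\begin{gathered}\dot M=-rM+H,\qquad\dot C_k=-2(k^2+r)C_k+2,\\ r=\tau+u\Big[M^2+\int_k\big(C_k-k^{-2}\big)\Big].\end{gathered}\tag{18}$$

Here $C_k$ is the transverse structure factor, $u>0$, and $\int_k=\int d^dk\,(2\pi)^{-d}e^{-2k^2}$ includes a smooth cutoff. We treat $d$ as continuous and put $\mu=(d-2)/2$. For $2<d<4$,

$$1/\nu z=\mu,\qquad\beta/\nu z=\mu/2,\qquad\beta\delta/\nu z=1+\mu/2 .$$

As in earlier work on the spherical model [17], define $g=\exp(2\int_0^tr)$, and let $y=\sqrt g\,M$. Integrating the equation for $C_k$ gives

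$$\dot y=\sqrt g\,H,\qquad\dot g=(2\tau-K_0)g+K*g+2u(y^2+j).\tag{19}$$

The star denotes convolution in time, $g(0)=1$, and

$$K(t)=4u[8\pi(1+t)]^{-d/2},\qquad K_0=\int_0^\infty K,\qquad j(t)=\int_kC_k(0)e^{-2k^2t}.$$

The second equation in (19) is linear in $g$. In terms of its Green function $Z$,

$$g(t)=Z(0,t)+2u\int_0^tZ(s,t)\,[y(s)^2+j(s)]\,ds .\tag{20}$$

Iterating in $K$ writes $Z$ as a sum over paths from $s$ to $t$. A path alternates between moving continuously and jumping forward. If $\mathcal C$ is the set of times it does not skip, then

$$Z(s,t)=\sum_{\rm paths}\ \prod_{\rm jumps}K(\text{length})\ \exp\int_{\mathcal C}(2\tau-K_0)\,dt',\tag{21}$$

where the sum includes integration over the ends of the jumps. This is the partition function of a polymer pinning model, with the temperature driving as its pinning potential.

In particular, $Z>0$. The paths with $v\in\mathcal C$ have total weight $Z(s,v)Z(v,t)$, which is therefore at most $Z(s,t)$. We write $U(t-s)$ for $Z$ at $\tau=0$.

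### B. Scaling form

Let $\hat\tau$ be any bounded measurable function on $[0,1]$, and let $\hat H$ be any integrable function. Consider

$$\begin{gathered}\tau(t)=u\ell^{-\mu}\hat\tau(t/\ell)+\xi(t)-D,\qquad H(t)=\ell^{-1-\mu/2}\hat H(t/\ell),\\ M(0)=\ell^{-\mu/2}\hat M_0,\qquad C_k(0)=(k^2+\hat r/\ell)^{-1},\quad\hat r\ge0 .\end{gathered}\tag{22}$$

The initial state is an equilibrium state in the critical region. The noise $\xi\,dt=dB$ is white, with $\mathbb EB(t)^2=Dt$, and is taken in the Stratonovich sense. We assume one of the following:

- $D=0$ and $2<d<4$;
- $2<d<3$, that is, $\nu z>2$, and $\varrho\equiv4D\int_0^\infty U^2dt<1$.

In the second case the integral is finite, so the condition holds for weak noise.

Define

$$\hat U(t)=\frac{t^{\mu-1}}{c_d\Gamma(\mu)},\qquad c_d=\frac{2\Gamma(1-\mu)}{\mu(8\pi)^{d/2}},\qquad\hat j(t)=\int\frac{d^dk}{(2\pi)^d}\frac{e^{-2k^2t}}{k^2+\hat r}.$$

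We shall construct a positive stationary process $\Xi(t)$, with mean one and variance $\varrho/(1-\varrho)$, that does not depend on the driving. Put $\vartheta=\mathbb E\sqrt\Xi$. Without noise, $\Xi=\vartheta=1$.

**The equations**

$$\hat g=\hat U*\big(\hat\tau\hat g+\hat y^2+\hat j\big),\qquad\hat y(t)=\hat M_0+\vartheta\int_0^t\hat H\sqrt{\hat g}\,ds\tag{23}$$

**have a unique bounded solution. For each $0<t\le1$, as $\ell\to\infty$,**

$$\boxed{\ \ell^{\beta/\nu z}M(\ell t)-\frac{1}{\sqrt{\Xi(\ell t)}}\,\frac{\hat y(t)}{\sqrt{\hat g(t)}}\ \longrightarrow\ 0\ }\tag{24}$$

**in probability.**

Only equilibrium exponents appear, and no condition on resonances is needed. The noise shifts the critical point, rescales the field by $\vartheta$, and multiplies $M$ by a rapidly fluctuating factor. It leaves the scaling functions unchanged.

### C. Derivation

*Green function.* The Laplace transform of $U$ is $1/[\lambda+\Phi(\lambda)]$, where

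$$\Phi(\lambda)=\int_0^\infty K(t)(1-e^{-\lambda t})\,dt\simeq2uc_d\lambda^\mu\qquad(\lambda\to0).$$

Since $K$ is completely monotone, $\lambda+\Phi$ is a complete Bernstein function. Its reciprocal is therefore the Laplace transform of a completely monotone function [18]. Thus $U$ is positive and decreasing. The Tauberian theorem for monotone densities gives

$$U_\ell(t)\equiv2u\ell^{1-\mu}U(\ell t)\to\hat U(t),\qquad c\le\frac{U(t)}{(1+t)^{\mu-1}}\le C.\tag{25}$$

The convergence holds in $L^1[0,1]$ and locally uniformly on $(0,1]$.

Let $Z_0$ be the Green function for $\tau=u\ell^{-\mu}\hat\tau(t/\ell)$. For $0\le s\le t\le\ell$,

$$c\le\frac{Z_0(s,t)}{U(t-s)}\le C,\qquad\Big|\ln\frac{Z_0(s,t)}{U(t-s)}\Big|\le C\ell^{-\mu}(t-s).\tag{26}$$

The last inequality is immediate from Eq. (21), and it covers the case $t-s\le1$.

For the upper bound with $t-s>1$, expand $Z_0$ in $\tau$. The term of order $n$ is at most $C^{n+1}\ell^{-n\mu}(t-s)^{(n+1)\mu-1}/\Gamma((n+1)\mu)$, and these terms sum to at most $C(t-s)^{\mu-1}$.

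For the lower bound, apply Jensen's inequality to Eq. (21). At $\tau=0$ the mean length of $\mathcal C$ is $(U*U)/U\le C\ell^\mu$, while $|\tau|\le C\ell^{-\mu}$.

*Prescribed source.* A change of variables shows that $j(\ell s)=\ell^{-\mu}\hat j(s+1/\ell)$, and $\hat j(s)\le Cs^{-\mu}$. For a continuous function $h$ on $[0,1]$, define

$$g_\ell[h](t)=Z(0,\ell t)+2u\ell^{1-\mu}\!\int_0^t\!Z(\ell s,\ell t)\,[h(s)^2+\hat j(s+1/\ell)]\,ds .\tag{27}$$

By Eq. (20), $g(\ell t)=g_\ell[y_\ell](t)$, where $y_\ell(t)=\ell^{\mu/2}y(\ell t)$.

Let $\bar g_\ell[h]$ be the same expression with $Z_0$ in place of $Z$. It is bounded uniformly in $\ell$ and $t$ by Eq. (26), and it solves

$$\bar g_\ell=U(\ell\,\cdot)+U_\ell*\big[\hat\tau\bar g_\ell+h^2+\hat j(\cdot+1/\ell)\big].\tag{28}$$

Let $\hat g[h]$ solve the first equation in (23) with $h$ in place of $\hat y$. The difference $\Delta=\bar g_\ell-\hat g[h]$ obeys $\Delta=F_\ell+\hat U*(\hat\tau\Delta)$. By Eq. (25), $F_\ell$ is uniformly bounded and tends to zero locally uniformly on $(0,1]$.

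Iteration gives $|\Delta|\le|F_\ell|+C\,\hat U*|F_\ell|$. Hence $\bar g_\ell[h]\to\hat g[h]$ locally uniformly on $(0,1]$. The lower bound in Eq. (26) gives $\hat g[h]\ge c\,\hat U*\hat j>0$.

*Noise.* This step adapts the second-moment method used for weakly disordered polymers [19]. The term $-D$ in Eq. (22) cancels the Itô correction. Hence $\mathbb EZ=Z_0$, and for a deterministic source, in unscaled time,

$$g(t)=\bar g(t)+2\int_0^tZ_0(v,t)\,g(v)\,dB(v).$$

Iterating gives a sum of orthogonal multiple Itô integrals. We measure their arguments backward from $\ell t$, as $0<v_1<\dots<v_n$. By Eq. (26) and the preceding step, the $n$th kernel converges pointwise to

$$2^n\,U(v_1)\,U(v_2-v_1)\cdots U(v_n-v_{n-1})\;\hat g[h](t).$$

It is dominated by a constant times the same product of $U$'s, which is square integrable for $\mu<1/2$.

The second moment of the $n$th term is at most $C\varrho_\ell^n$, where $\varrho_\ell=4D\sup_{t\le\ell}\int_0^tZ_0(s,t)^2ds$. Equation (26) and dominated convergence give $\limsup\varrho_\ell\le\varrho<1$. The series therefore converges uniformly in large $\ell$, and

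$$\mathbb E\,\big|g_\ell[h](t)-\Xi(\ell t)\,\hat g[h](t)\big|^2\to0,\qquad t>0.\tag{29}$$

The left side is also bounded uniformly in $t$ and in large $\ell$.

Here $\Xi$ is the series obtained by iterating $\Xi(t)=1+2\int_{-\infty}^tU(t-v)\,\Xi(v)\,dB(v)$, with $B$ extended to negative times. It is stationary and ergodic, and has the stated moments. It is nonnegative by Eq. (29).

To see that it is strictly positive, drop the source in Eq. (19) and pass to the limit on a fixed time window. For every $T>1$ this gives

$$\Xi(t)\ge\int_{t-1}^tds\;e^{\int_s^t(2\xi-2D-K_0)}\int_{t-T}^sK(s-v)\,\Xi(v)\,dv .$$

By ergodicity and $\mathbb E\,\Xi=1$, the right side is almost surely positive for large enough $T$.

*Field.* The equation for $y$ is nonlinear, but Eq. (27) shows that $\sqrt{g_\ell[h](t)}$ is a weighted Euclidean norm of the pair $(h,1)$. The triangle inequality gives

$$\big|\sqrt{g_\ell[h](t)}-\sqrt{g_\ell[h'](t)}\big|\le L_\ell(t)\sup_{s\le t}|h(s)-h'(s)|,\tag{30}$$

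where $L_\ell(t)^2=2u\ell^{1-\mu}\int_0^tZ(\ell s,\ell t)\,ds$ and $\mathbb EL_\ell^2\le C$.

The same inequality holds for $\bar g_\ell$ with a constant in place of $L_\ell$, and therefore also for $\hat g$. Picard iteration now gives existence and uniqueness for Eq. (23). It does so too for the exact equation $y_\ell=\hat M_0+\int\hat H\sqrt{g_\ell[y_\ell]}$.

Subtracting the two equations and applying Gronwall's inequality, we find

$$\sup|y_\ell-\hat y|\le\sup|e_\ell|\,\exp\int_0^1|\hat H|L_\ell\,ds,$$

where

$$e_\ell(t)=\int_0^t\hat H\,\Big(\sqrt{g_\ell[\hat y]}-\vartheta\sqrt{\hat g}\Big)\,ds .$$

The exponent has a bounded mean.

In $e_\ell$ we may replace $g_\ell[\hat y](s)$ by $\Xi(\ell s)\hat g(s)$. The mean error vanishes by Eq. (29), the inequality $|\sqrt a-\sqrt{a'}|\le|a-a'|^{1/2}$, and bounded convergence. What remains is $\int_0^t\hat H\sqrt{\hat g}\,[\sqrt{\Xi(\ell s)}-\vartheta]\,ds$. This tends to zero in probability, uniformly in $t$, by the ergodic theorem, once $\hat H\sqrt{\hat g}$ is approximated in $L^1$ by step functions.

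Thus $y_\ell\to\hat y$ uniformly, in probability. Equations (29) and (30) then give $\sqrt{g(\ell t)}-\sqrt{\Xi(\ell t)\hat g(t)}\to0$ in probability. Since $M=y/\sqrt g$ and $\Xi\hat g>0$, Eq. (24) follows.

### D. Noise above three dimensions

For $3<d<4$ and any $D>0$, the term $\hat\tau$ in Eq. (22) carries the relative entropy $u^2\ell^{1-2\mu}\int\hat\tau^2/2D$, which tends to zero. The distribution of $M$ then becomes independent of $\hat\tau$, whatever constant replaces $-D$. Since the solution of Eq. (23) does depend on $\hat\tau$, the scaling form fails.

In this model a critical point survives the noise, so the exponent itself must change. Set $H=0$, $\tau=\bar x+\xi$, and $w=-\frac12\ln Z$. Subadditivity follows from Sec. IV A.

For the second line of Eq. (4), keep only the paths with one jump that starts within unit time of $t_1$ and ends within unit time of $t_2$. If $t_2-t_1<2$, keep the path with no jump. This gives

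$$\kappa=d/4,\qquad a(t)=C+\sup_{|s-t|\le1}\Big|\int_t^s\tau\,dt'\Big|.$$

Equation (20) and $Z(s,t)\le Z(0,t)/Z(0,s)$ show that $\mathbb E\ln g=\mathbb E\ln Z(0,t)+O(\ln t)$. So $\Lambda$ is the decay rate of $M$.

For $\bar x\le-D$ we have $\mathbb EZ\le U\le1$, so $\Lambda=0$ by Jensen's inequality. The path with no jump gives $\Lambda\ge\bar x-K_0/2$. By Eq. (21), $\Lambda$ is continuous and nondecreasing in $\bar x$. There is therefore a critical point $x_c$ between $-D$ and $K_0/2$.

We apply Eq. (10) to a shift of $\bar x$ on $[-1,\ell+1]$ and let $\ell\to\infty$. The result is

$$0<\Lambda(\bar x)\le\frac{d\,(\bar x-x_c)^2}{8D},\qquad\bar x>x_c .\tag{31}$$

Without noise, $\Lambda\propto\bar x^{2/(d-2)}$. Arbitrarily weak noise therefore changes the exponent for $3<d<4$.

### E. Sinusoidal driving

Finally, take $D=0$, $\hat\tau=0$, and $\hat H=A\sin\Omega t$ in the scaling equations (23), which hold on any finite time interval. In units with $\Omega=1$, the amplitude becomes $\sigma=A\Omega^{-\beta\delta/\nu z}$. By Eq. (18), an infinitesimal transverse magnetization decays as $\hat g^{-1/2}$.

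This decay is exponential for every $\sigma>0$. Let $G_n>0$ be the minimum of $\hat g$ over the $n$th period, $n\ge1$. During a quarter of that period, $\hat y$ increases with slope at least $\sigma\sqrt{G_n/2}$. The integral of $\hat y^2$ over the period is therefore at least $c\sigma^2G_n$. Equation (23) then gives

$$G_n\ge c\sigma^2\sum_{1\le k<n}(n-k+1)^{\mu-1}G_k .$$

The sum of this kernel diverges, so $G_n$ grows exponentially.

To find the rate for small $\sigma$, move the initial time to $-\infty$ and drop $\hat j$. We seek the symmetric periodic state

$$\hat g=e^{2\Lambda t}G(t),\qquad\hat y=\sigma e^{\Lambda t}v(t),$$

where $G$ has even harmonics and mean one, and $v$ has odd harmonics. In Fourier components, Eq. (23) becomes

$$(\Lambda+in)\,v_n=(\sqrt G\sin t)_n,\qquad c_d(2\Lambda+in)^\mu\,G_n=\sigma^2(v^2)_n .\tag{32}$$

The first equation gives $v$ in terms of $(G,\Lambda)$. The second returns a new $G$ from its components $n\ne0$, and a new $\Lambda$ from its component $n=0$.

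We use the norm $\|G\|=\sum|G_n|$, which is submultiplicative, on the set $\|G-1\|\le1/2$, $0\le\Lambda\le1$. There $\sqrt G$ is Lipschitz. For $n\ne0$, the multipliers $(\Lambda+in)^{-1}$ and $(2\Lambda+in)^{-\mu}$ are bounded and Lipschitz in $\Lambda$, uniformly in $n$.

Since $1/\mu>1$, the map has Lipschitz constant $O(\sigma^2)$ and preserves the set for small $\sigma$. It therefore has a unique fixed point, with $G=1+O(\sigma^2)$ and $v=-\cos t+O(\sigma^2)$. The component $n=0$ gives

$$\Lambda=\frac\Omega2\Big(\frac{\sigma^2}{2c_d}\Big)^{\nu z}\,[1+O(\sigma^2)].\tag{33}$$

The relaxation time $\Omega^{-1}\sigma^{-2\nu z}$ is much longer than each of the scales $t_\Omega$, $t_A$, and $t_{A\Omega}$ of Ref. [4]. It arises because $M^2$ enters Eq. (18) as a rise in temperature.

An RG argument, which is not a proof, extends the exponent to a scalar order parameter. Eliminating the fast oscillation generates the static couplings that symmetry allows. Reversing the spins amounts to a shift by half a period, so the only relevant coupling is $\tau$. Its shift is even in $A$, and hence proportional to $\sigma^2\Omega^{1/\nu z}$ at small $\sigma$. In the $\phi^4$ theory the lowest-order coefficient is positive.

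The relaxation time should then again be $\Omega^{-1}\sigma^{-2\nu z}$. For the two-dimensional Ising model, $2\nu z\approx4.33$. Reference [6] reports the exponent $3.9(2)$, from a fit over scaled amplitudes between $1/2$ and $2$. That is about two quoted errors lower, and a decisive test needs smaller amplitudes.

## V. Measurement

FTS is often used to extract equilibrium exponents from a series of ramps. Slower ramps reduce corrections to scaling, but Eq. (13) limits how slow they can usefully be. A ramp can be distinguished from the noise over its own time scale only if $R^2t_R^{2n+1}\gtrsim D$. For $\nu_t<2$, this requires

$$t_R\lesssim t_\times=D^{-\nu_t/(2-\nu_t)}.$$

The test needs only the spectrum of the control signal, and can be applied before any scaling analysis.

One might regard $t_\times$ as one more time scale of the driving, and expect the shortest scale to cut off the memory. At a gapless point this does not happen. For small $R$ the memory lasts until $t_N$, which exceeds both $t_R$ and $t_\times$.

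## VI. Conclusion

We have given a quantitative criterion for when equilibrium exponents can describe a driven critical system. For finite-range attractive dynamics, the memory erased by a driving is bounded by its relative entropy with respect to a gapless background. As a result, noise in the driven parameter excludes FTS with equilibrium exponents whenever $\nu_t<2$. In the large-$N$ limit, FTS holds for arbitrary drivings of temperature and field, and it survives weak temperature noise on the other side of the same threshold.

Several questions remain open. Equation (14) is one-sided and does not identify the new critical behavior. We have not proved that the short-range Ising model keeps a gapless point under noise with finite $D$. For that model, Eq. (15) is therefore an alternative between a changed exponent and no transition, while Sec. IV D settles this alternative at large $N$. We have not treated noise in the marginal case $\nu z=2$. The positive result (24) and the rate (33) are proved only at $N=\infty$.
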